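\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Modular symbols with a fixed denominator]{Non-congruence Kloosterman sums and the residues of modular symbols with a fixed denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazur and Rubin conjectured that the modular symbols with a single large denominator are equidistributed modulo a fixed prime. Outside some Eisenstein cases, this has been proved only on average over the denominator. We prove the analogue over $\F_q[T]$ without averaging, up to an error $O(q^{-1/3})$, for all large multiples of the level with at most $q$ prime factors. Equidistribution therefore holds if first the denominator and then $q$ tend to infinity. Over $\Z$ we show, for prime level $N$ and every large prime $p$, that a positive proportion of the symbols with denominator $Np$ lie outside any given residue class. Both results follow from bounds for individual Kloosterman sums with non-congruence multipliers.
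\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $E/\mathbb Q$ be an elliptic curve of conductor $N$, with newform $f_E$. As $a/c$ runs over the reduced fractions with $N\mid c$, the real parts of the periods $2\pi i\int_{i\infty}^{a/c}f_E(z)\,dz$ form an infinite cyclic group. Dividing by its positive generator gives integers $[a/c]$, the modular symbols of $E$. These govern central values of twists of the $L$-function of $E$, which led Mazur and Rubin \cite{MR} to study their statistics for a fixed denominator. One of their conjectures (see \cite{CN,LS} for its formulations) is that for a fixed prime $\ell$ and any integer $h$,
\begin{equation}\label{eq:MR}
\#\{a\in(\Z/c\Z)^\times:[a/c]\equiv h\Mod \ell\}\sim\frac{\phi(c)}{\ell}
\qquad(c\to\infty).
\end{equation}
Lee and Sun \cite{LS} proved this on average over $c$, using the dynamics of continued fractions. Constantinescu and Nordentoft \cite{CN} obtained average results from Eisenstein series. They also proved the conjecture itself in some cases arising from Eisenstein congruences.

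By orthogonality, \eqref{eq:MR} asks for cancellation in the sums
\begin{equation}\label{eq:weyl}
\sum_{a\in(\Z/c\Z)^\times}\exp\big(2\pi i k[a/c]/\ell\big),\qquad \ell\nmid k.
\end{equation}
These are Kloosterman sums attached to a character of $\Gamma_0(N)$. The kernel of this character is usually not a congruence subgroup, so Weil's bound is unavailable. Spectral theory gives cancellation when such sums are added over $c\le X$, as in Selberg \cite{Selberg} and Goldfeld and Sarnak \cite{GS}. However, one denominator accounts for at most $X$ of the roughly $X^2$ fractions involved, so even square-root cancellation on average would say nothing about \eqref{eq:weyl}.

Here we bound individual sums, both over $\Z$ and over $\F_q[T]$. The point is that $c$ is the \emph{smallest} modulus that occurs for the group $\Gamma_0(c)$. We show that a large value of \eqref{eq:weyl} therefore forces an exceptional eigenvalue at a large level, which the multiplicity argument of Sarnak and Xue \cite{SX} and Gamburd \cite{Gamburd} rules out.

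Over $\F_q[T]$ this gives the analogue of \eqref{eq:MR} when first the denominator and then $q$ tend to infinity. This is the order of limits used by Ellenberg, Venkatesh and Westerland \cite{EVW} for the Cohen--Lenstra conjecture. We do not prove \eqref{eq:MR} itself, nor its exact analogue for fixed $q$. In both settings the saving over the trivial bound is a constant factor.

\subsection{General notation}
Throughout, $q$ is an odd prime power and $R$ is either $\Z$ or $\F_q[T]$. Moduli in $R$ are positive or monic, respectively. We put $|M|=\#(R/M)$ and $\phi(M)=\#(R/M)^\times$, and we write $\omega(M)$ for the number of distinct prime factors of $M$.

Let $\Gamma$ be $\SL_2(\Z)$ or $\GL_2(\F_q[T])$, respectively, and let $B$ be its upper triangular subgroup. The group $\Gamma_0(M)$ consists of the elements of $\Gamma$ whose lower left entry is divisible by $M$, and $\Gamma(M)$ is the kernel of the surjection $\SL_2(R)\to\SL_2(R/M)$. For $\gamma\in\Gamma$, we write $\|\gamma\|$ for the largest absolute value of an entry.

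We call a homomorphism $\Phi$ on $\Gamma_0(N)$ \emph{cuspidal} if it is trivial on $B$ and on $\mat10{Nx}1$ for all $x\in R$. Then $\Phi(\gamma)$ depends only on the cusp $\gamma\infty$ modulo $R$. For $N\mid F$ and $(a,F)=1$ we may thus write $\Phi(a/F)=\Phi(\gamma)$, where $\gamma\in\Gamma_0(N)$ is any matrix with $\gamma\infty=a/F$.

Finally, $\epsilon$ is a small positive number. Implied constants may depend on $R$, on $\epsilon$ and on the fixed representation or subgroup under discussion.

\section{Results}

\subsection{Kloosterman sums}
By a \emph{multiplier} of level $N$ we mean a cuspidal unitary representation $\sigma$ of $\Gamma_0(N)$ on a finite-dimensional space $V$, with finite image and no non-zero invariant vector. Its kernel need not be a congruence subgroup. For $N\mid F$ we define
$$S_\sigma(F)=\sum_{a\in(R/F)^\times}\sigma(a/F).$$
If $ad\equiv1\Mod F$, then $\sigma(a/F)^{-1}=\sigma(-d/F)$. Hence $S_\sigma(F)$ is self-adjoint. The trivial bound for its norm is $\phi(F)$.

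\begin{thm}\label{thm:ff}
Let $R=\F_q[T]$, let $\sigma$ be a multiplier of level $N$, and let $\epsilon>0$. For every multiple $F$ of $N$ whose degree $r$ is large enough in terms of $\sigma$ and $\epsilon$, the eigenvalues of $S_\sigma(F)$ lie in
$$\big[-q^{r-1},\ (1+\epsilon)q^{r-1/3}\big].$$
\end{thm}

The exponent $1/3$ equals $2-2\cdot\frac56$, where $5/6$ is the exponent of Sarnak, Xue and Gamburd. Even an optimal spectral gap would only let our argument replace $1/3$ by $1$. Over $\Z$ we obtain the following.

\begin{thm}\label{thm:Z}
Let $R=\Z$ and let $\sigma$ be a multiplier of level $N$. For every multiple $c$ of $N$ that is large enough in terms of $\sigma$, the eigenvalues of $S_\sigma(c)$ lie in $[-c/2,\ 0.79c]$.
\end{thm}

\subsection{Modular symbols in function fields}
Theorem \ref{thm:ff} controls the distribution of any cuspidal homomorphism with finite image.

\begin{thm}\label{thm:dist}
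Let $R=\F_q[T]$, and let $\Phi$ be a cuspidal homomorphism from $\Gamma_0(N)$ onto a finite group $H$. For every multiple $F$ of $N$ of sufficiently large degree, and every $h\in H$,
$$\Big|\#\{a\in(R/F)^\times:\Phi(a/F)=h\}-\frac{\phi(F)}{\#H}\Big|\le q^{-1/3}|F|.$$
\end{thm}

Now let $E/\F_q(T)$ be an elliptic curve of conductor $N\infty$, with split multiplicative reduction at $\infty$. Its newform is an integer-valued cuspidal harmonic cochain on the Bruhat--Tits tree. Summing this cochain along the path from $\infty$ to $\gamma\infty$ defines a non-zero homomorphism $\Gamma_0(N)\to\Z$; see \cite{GR,Teitelbaum}. As before, we divide by the positive generator of its image and denote the resulting modular symbol by $[\gamma\infty]$.

\begin{cor}\label{cor:ff}
Let $E/\F_q(T)$ be as above and let $\ell\ge2$ be an integer. For every multiple $F$ of $N$ of sufficiently large degree with $\omega(F)\le q$, and every integer $h$,
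$$\bigg|\frac{\#\{a\in(R/F)^\times:[a/F]\equiv h\Mod\ell\}}{\phi(F)}-\frac1\ell\bigg|\le4q^{-1/3}.$$
\end{cor}

In particular, if $q>64\ell^3$, then every residue class contains a positive proportion of the symbols, for each such denominator. Unlike the average results of \cite{CN,LS}, this allows no infinite set of exceptions among these denominators. Since $H$ is arbitrary, Theorem \ref{thm:dist} also covers the joint distribution of the symbols of several newforms.

\subsection{Modular symbols over the integers}
Towards \eqref{eq:MR} itself we have a weaker result. For simplicity we state it for prime conductor.

\begin{cor}\label{cor:Z}
Let $E/\mathbb Q$ have prime conductor $N$, and let $\ell\ge2$ be an integer. For every sufficiently large prime $p$, with $c=Np$, and every integer $h$,
$$\#\{a\in(\Z/c\Z)^\times:[a/c]\not\equiv h\Mod\ell\}\ge\frac18\Big(1-\frac1\ell\Big)\phi(c).$$
\end{cor}

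For example, at least one sixteenth of these symbols are odd and at least one sixteenth are even. Outside the Eisenstein cases, we know of no earlier bound for these proportions that holds for every large $p$.

\section{Preliminaries}
The method of this section is due to Sarnak and Xue \cite{SX}, and was carried over to non-congruence groups by Gamburd \cite{Gamburd}. We give proofs because we need composite levels and both choices of $R$.

\subsection{Congruence subgroups}

\begin{lem}\label{lem:image}
If $\Phi$ is cuspidal on $\Gamma_0(N)$ and $N\mid F$, then $\Phi(\Gamma_0(F))=\Phi(\Gamma_0(N))$.
\end{lem}
\begin{proof}
Let $\gamma\in\Gamma_0(N)$ have first column $(a,Nc)$. Let $x$ be the product of the primes dividing $F$ but not $a$. Then $a'=a+xNc$ is coprime to $F$, so we can find $y$ with $c+ya'\equiv0\Mod F$. The matrix $\mat10{Ny}1\mat1x01\gamma$ lies in $\Gamma_0(F)$ and has the same image as $\gamma$.
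\end{proof}

\begin{lem}\label{lem:count}
For $X\ge1$,
$$\#\{\gamma\in\Gamma(M):\|\gamma\|\le X\}\ll X^{1+\epsilon}\big(1+X/|M|^3\big).$$
\end{lem}
\begin{proof}
Let $\gamma=\mat abcd$. Both $(a-1)(d-1)$ and $ad-1=bc$ are divisible by $M^2$, so $a+d\equiv2\Mod{M^2}$. This leaves
$$\ll(1+X/|M|)(1+X/|M|^2)$$
choices for $(a,d)$. If $ad\ne1$, the divisor bound leaves $O(X^\epsilon)$ choices for $(b,c)$. If $ad=1$, then $a$ and $d$ are units and $bc=0$, which gives $O(X)$ matrices.
\end{proof}

\begin{lem}\label{lem:dim}
Suppose that $2$ is invertible modulo $M$. Let $\tau$ be an irreducible representation of $\SL_2(R/M)$ that does not factor through $\SL_2(R/M')$ for any proper divisor $M'$ of $M$. Then
$$\dim\tau\ge3^{-\omega(M)}|M|\gg|M|^{1-\epsilon}.$$
\end{lem}
\begin{proof}
Since $\tau$ is a tensor product over the prime powers in $M$, we may assume that $M=P^k$. The kernel of reduction modulo $P^{k-1}$ is the normal closure of the matrices $\mat1x01$ with $P^{k-1}\mid x$. For $k=1$ this is generation by elementary matrices. For $k\ge2$ it holds because the conjugates of the matrices $\mat0x00$ generate the additive group of traceless matrices over $R/P$.

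Thus the restriction of $\tau$ to the upper unipotent subgroup $R/P^k$ contains a character $\chi$ that is non-trivial on $P^{k-1}R$. Conjugating by diagonal matrices, we see that it contains $x\mapsto\chi(t^2x)$ for every unit $t$. There are $\phi(P^k)/2\ge|P^k|/3$ such characters.
\end{proof}

\subsection{The tree and the hyperbolic plane}
For $R=\Z$, let $\cX$ be the upper half-plane, with base point $x_0=i$, hyperbolic area $\mu$ and non-negative Laplacian $\Delta$. Put $Y(z)=\max_{\gamma\in\Gamma}\operatorname{Im}\gamma z$ and $\cC=\{z:Y(z)\le2\}$.

For $R=\F_q[T]$, let $K_\infty=\F_q((1/T))$, with $|t|=q^{\deg t}$ and valuation ring $\cO$. Let
$$\cX=\GL_2(K_\infty)/K_\infty^\times\GL_2(\cO)$$
be the vertex set of the Bruhat--Tits tree, with base point $x_0$, counting measure $\mu$ and adjacency operator $A$. We recall some facts from \cite[Chapter II, \S1]{Serre}. Every vertex has the form
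$$x_{j,t}=\begin{pmatrix}T^{-j}&t\\0&1\end{pmatrix}x_0,$$
where $j\in\Z$ and $t\in K_\infty/T^{-j}\cO$ are unique. Its neighbours are $x_{j-1,t}$ and the $q$ vertices $x_{j+1,t+\xi T^{-j}}$ with $\xi\in\F_q$. For $\gamma\in\Gamma$ we have $d(x_0,\gamma x_0)=2\log_q\|\gamma\|$. The quotient $\Gamma\backslash\cX$ is a ray. Put $\cC=\Gamma x_0$ and $\hgt(x)=d(x,\cC)$. A vertex of height $n\ge1$ has one neighbour of height $n+1$ and $q$ neighbours of height $n-1$.

In both cases, when integrating over $\Lambda\backslash\cX$ for a subgroup $\Lambda\subset\Gamma$, we weight each point by the reciprocal of the order of its stabiliser in $\Lambda$. For scalar or vector-valued functions we set
$$\langle f,g\rangle=\frac1{[\Gamma:\Lambda]}\int_{\Lambda\backslash\cX}\langle f(x),g(x)\rangle\,d\mu(x),$$
where $\Lambda$ is any subgroup of finite index that preserves the integrand. The value does not depend on $\Lambda$, and the constant function has finite norm.

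We say that $u\in L^2(\Lambda\backslash\cX)$ is an eigenfunction with \emph{parameter} $s\in(1/2,1]$ if
$$\Delta u=s(1-s)u\qquad\text{or}\qquad Au=(q^s+q^{1-s})u,$$
respectively. The parameter $s=1$ occurs only for constants.

\begin{lem}\label{lem:escape}
Let $\Lambda\subset\Gamma$ have finite index. The spectrum of $\Delta$ below $1/4$, or of $A$ above $2q^{1/2}$, on $L^2(\Lambda\backslash\cX)$ consists of finitely many eigenvalues of finite multiplicity. Every eigenfunction $u$ with parameter $s\ge5/6$ satisfies $\|u\|\ll\|1_{\cC}u\|$, uniformly in $\Lambda$.
\end{lem}
\begin{proof}
Consider first the tree. Summing the inequality
$$2|w(x)w(y)|\le q^{(\hgt y-\hgt x)/2}|w(x)|^2+q^{(\hgt x-\hgt y)/2}|w(y)|^2$$
over edges shows that $\langle Aw,w\rangle\le2q^{1/2}\|w\|^2$ whenever $w$ vanishes on $\cC$. These functions form a subspace of finite codimension, which gives the first claim. Taking $w=u-1_{\cC}u$, we find
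$$(q^s+q^{1-s})\|w\|^2=\langle Au,w\rangle\le2q^{1/2}\|w\|^2+(q+1)\|1_{\cC}u\|\|w\|,$$
which gives the second.

For the half-plane, the first claim is standard \cite{Iwaniec}. The set where $Y>1$ is a disjoint union of horoballs. Hardy's inequality in each of them gives $\|\nabla w\|^2\ge\frac14\|w\|^2$ for $w$ vanishing outside this set. Let $\eta$ be a fixed smooth function of $Y$, with $\eta=0$ for $Y\le1$ and $\eta=1$ for $Y\ge2$. Integration by parts gives
$$\|\nabla(\eta u)\|^2=s(1-s)\|\eta u\|^2+\|u\nabla\eta\|^2.$$
Hence $(\frac14-\frac5{36})\|\eta u\|^2\le\|u\nabla\eta\|^2\ll\|1_{\cC}u\|^2$, as required.
\end{proof}

\subsection{Exceptional eigenvalues}
Fix a normal subgroup $\Lambda$ of finite index in $\Gamma$, with $\Lambda\subset\SL_2(R)$. Put $\Lambda(M)=\Lambda\cap\Gamma(M)$. This is again normal in $\Gamma$.

\begin{lem}\label{lem:density}
Uniformly for $s\ge5/6$, the eigenfunctions in $L^2(\Lambda(M)\backslash\cX)$ with parameter $s$ span a space of dimension $O(|M|^{6(1-s)+\epsilon})$.
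\end{lem}
\begin{proof}
Let $b=e$ for the half-plane and $b=q$ for the tree. Choose an integer $\rho\ge1$ with $b^\rho\asymp|M|^3$, and let $D(x)$ be the closed ball of radius $\rho$ about $x$. There is a number $\kappa=\kappa(s,\rho)$ such that
$$\int_{D(x)}u\,d\mu=\kappa u(x)$$
for every solution $u$ of the eigenvalue equation on $\cX$. Testing this on the positive solution $(\operatorname{Im}z)^s$, or $x_{j,t}\mapsto q^{-sj}$, shows that $\kappa\gg b^{s\rho}\gg|M|^{3s}$.

If $d=d(x,x')\le2\rho$, then $D(x)\cap D(x')$ lies in a ball of radius $\rho-d/2+O(1)$ about the midpoint of $x$ and $x'$. So its measure is $O(b^{\rho-d/2})$. Every $x\in\cC$ is $\Gamma$-equivalent to a point $x'$ at bounded distance from $x_0$, and $b^{d(x',\gamma x')/2}\asymp\|\gamma\|$. By normality and Lemma \ref{lem:count}, for $x\in\cC$ we get
$$\Sigma(x):=\sum_{\gamma\in\Lambda(M)}\mu\big(D(x)\cap D(\gamma x)\big)
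\ll b^\rho\sum_{\substack{\gamma\in\Gamma(M)\\ \|\gamma\|\ll b^\rho}}\frac1{\|\gamma\|}\ll|M|^{3+\epsilon}.$$

Let $u_1,\dots,u_m$ be orthonormal eigenfunctions with parameter $s$, and put $I=[\Gamma:\Lambda(M)]\ll|M|^3$. Consider the function
$$k(y)=\#\{\gamma\in\Lambda(M):\gamma y\in D(x)\}.$$
Unfolding gives $\langle u_i,k\rangle=\kappa u_i(x)/I$ and $\|k\|^2=\Sigma(x)/I$. By Bessel's inequality,
$$\sum_{i=1}^m|u_i(x)|^2\le I\kappa^{-2}\Sigma(x)\ll|M|^{6(1-s)+\epsilon}\qquad(x\in\cC).$$
We integrate over $\cC$ and apply Lemma \ref{lem:escape}.
\end{proof}

\begin{cor}\label{cor:gap}
Let $s_0>5/6$. There is a modulus $M_0$, depending only on $\Lambda$ and $s_0$, with the following property. If $2$ is invertible modulo $M$, then every eigenfunction in $L^2(\Lambda(M)\backslash\cX)$ with parameter at least $s_0$ is invariant under $\Lambda(M_0)$.
\end{cor}
\begin{proof}
The group $\Lambda/\Lambda(M)$ acts on each eigenspace, and it is a subgroup of $\SL_2(R/M)$ of index at most $[\Gamma:\Lambda]$. Let $W$ be an irreducible subspace of an eigenspace with parameter at least $s_0$. Let $\tau$ be an irreducible constituent of the representation of $\SL_2(R/M)$ induced from $W$, and let $M'\mid M$ be minimal such that $\tau$ factors through $\SL_2(R/M')$.

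By Frobenius reciprocity $W$ occurs in the restriction of $\tau$, so $\Lambda(M')$ acts trivially on $W$. Lemmas \ref{lem:dim} and \ref{lem:density} now give
$$|M'|^{1-\epsilon}\ll\dim\tau\ll\dim W\ll|M'|^{6(1-s_0)+\epsilon}.$$
As $6(1-s_0)<1$, only finitely many $M'$ are possible. Their least common multiple serves as $M_0$.
\end{proof}

\section{Kloosterman sums}
We begin with a reduction used in both proofs. Fix a multiplier $\sigma$. Let $\Lambda$ be the intersection of $\SL_2(R)$ with all $\Gamma$-conjugates of $\ker\sigma$. Given $s_0\in(5/6,1)$, take $M_0$ from Corollary \ref{cor:gap}. Let $\cE$ be the span of the eigenfunctions in $L^2(\Lambda(M_0)\backslash\cX)$ with parameter in $[s_0,1)$. It is finite-dimensional, by Lemma \ref{lem:escape}.

For $N\mid F$, we call $f:\cX\to V$ \emph{automorphic of level $F$} if
$$f(\gamma x)=\sigma(\gamma)f(x)\qquad(\gamma\in\Gamma_0(F))$$
and $\|f\|<\infty$. The coordinates of $f$ then lie in $L^2(\Lambda(F)\backslash\cX)$. Let $\Pi$ be the orthogonal projection of this space onto the span of the eigenfunctions with parameter at least $s_0$. We apply it to $f$ coordinatewise.

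\begin{lem}\label{lem:proj}
Let $f$ be automorphic of level $F$, where $2$ is invertible modulo $F$. Then $f$ has mean zero on $\Lambda(F)\backslash\cX$. Moreover, $\Pi f$ is automorphic of level $F$ and lies in $\cE\otimes V$.
\end{lem}
\begin{proof}
The mean of $f$ is a vector fixed by $\sigma(\Gamma_0(F))$, so it vanishes by Lemma \ref{lem:image}. Since $\Lambda(F)$ is normal in $\Gamma$, the projection $\Pi$ commutes with translation by $\Gamma$. Hence $\Pi f$ is automorphic of level $F$, and it too has mean zero. Corollary \ref{cor:gap} gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ff}}
Let $r=\deg F\ge1$, let $v\in V$ be a unit vector, and put
$$\beta=q^{1-r}\langle S_\sigma(F)v,v\rangle.$$
We must show that $-1\le\beta\le(1+\epsilon)q^{2/3}$ when $r$ is large.

\smallskip
\emph{Step 1: test functions.} Write $j(x_{n,t})=n$. With $e_1$ the first standard basis vector and the maximum norm on $K_\infty^2$, we have
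$$j(gx_0)=\log_q\big(|\det g|\,\|g^{-1}e_1\|^2\big).$$
Indeed, the right side depends only on $gx_0$, and it equals $n$ for the matrix defining $x_{n,t}$. So if $\gamma\in\Gamma$ has first column $(a,c)$, then
\begin{equation}\label{eq:j}
j(\gamma^{-1}x_{n,t})=2\max\{\deg c,\ n+\deg(a-tc)\}-n.
\end{equation}
In particular, $B$ preserves $j$. For $k\ge0$ define
$$f_k(x)=\sum_{\substack{\gamma\in\Gamma_0(F)/B\\ j(\gamma^{-1}x)=r-k}}\sigma(\gamma)v.$$

The cosets $\gamma B$ correspond to coprime pairs $(a,c)$ with $F\mid c$, taken up to $\F_q^\times$. If $\gamma\notin B$, then $\deg c\ge r$. In that case, for $n\le r$, the value \eqref{eq:j} is at least $r$. It equals $r$ exactly when $n=r$, $\deg c=r$ and $|a-tc|\le1$. Consequently, for $i,k\ge0$,
\begin{equation}\label{eq:values}
f_k(x_{r-i,t})=
\begin{cases}
0,&i\ne k,\\
v,&i=k\ge1,\\
\displaystyle v+\sum_{\substack{(a,F)=1\\|a-tF|\le1}}\sigma(a/F)v,&i=k=0.
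\end{cases}
\end{equation}
Every vertex at which the sum defining $f_k$ is non-empty is $\Gamma_0(F)$-equivalent to some $x_{r-k,t}$. Thus $f_k$ is bounded, and it is automorphic of level $F$. The description of the neighbours of a vertex gives
\begin{equation}\label{eq:rec}
Af_k=f_{k-1}+qf_{k+1}\qquad(k\ge1).
\end{equation}
By \eqref{eq:j}, the function $j$ has constant parity on the support of $f_k$. So $\langle Af_k,f_k\rangle=0$ for all $k\ge0$.

\smallskip
\emph{Step 2: inner products.} The unipotent subgroup of $B$ has index $(q-1)^2$. For $n\ge1$ it acts freely on the vertices with $j=n$, and has $q^{n-1}$ orbits there. Therefore, for $0\le k<r$ and $g$ automorphic of level $F$, unfolding gives
\begin{equation}\label{eq:unfold}
\langle f_k,g\rangle=\nu q^{-k}\int_{K_\infty/R}\langle v,g(x_{r-k,t})\rangle\,dt.
\end{equation}
Here $dt$ is the Haar probability measure, and
$$\nu=\frac{q^{r-1}}{(q-1)^2[\Gamma:\Gamma_0(F)]}\le1.$$
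For each $a$, the ball $|a-tF|\le1$ has measure $q^{1-r}$. Hence \eqref{eq:values} and \eqref{eq:unfold} show that $f_0,\dots,f_{r-1}$ are orthogonal, with
\begin{equation}\label{eq:norms}
\|f_0\|^2=\nu(1+\beta),\qquad\|f_k\|^2=\nu q^{-k}\quad(1\le k<r).
\end{equation}
This already proves that $\beta\ge-1$.

\smallskip
\emph{Step 3: a large sum forces a large projection.} Choose $s\in(5/6,1)$ with $q^{2s-1}\le(1+\epsilon)q^{2/3}$, and fix $s_0\in(5/6,s)$. Put $z=q^{1/2-s}$ and suppose that $\beta\ge z^{-2}$. It suffices to show that $r$ is then bounded.

For an integer $L\ge2$ and $r>L+1$, set
$$f=\sum_{k=0}^Lc_k\frac{f_k}{\|f_k\|},\qquad c_0=(1+z^{-2})^{-1/2},\qquad c_k=z^k\quad(k\ge1).$$
By \eqref{eq:rec} and \eqref{eq:norms},
\begin{align*}
\langle Af,f\rangle&=2q^{1/2}\Big((1+\beta)^{1/2}c_0c_1+\sum_{k=1}^{L-1}c_kc_{k+1}\Big)
\ge2q^{1/2}\sum_{k=0}^{L-1}z^{2k+1},\\
\|f\|^2&=\frac{z^2}{1+z^2}+\sum_{k=1}^Lz^{2k}.
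\end{align*}
As $L\to\infty$, the two right sides tend to $2q^{1/2}z/(1-z^2)$ and $2z^2/(1-z^4)$. The ratio of these limits is
$$q^{1/2}(z+z^{-1})=q^s+q^{1-s}>q^{s_0}+q^{1-s_0}.$$
We may therefore fix $L$ and $\delta>0$, independently of $F$ and $v$, such that
$$\langle Af,f\rangle\ge(q^{s_0}+q^{1-s_0})\|f\|^2+\delta.$$
On the other hand, the spectral theorem gives
$$\langle Af,f\rangle\le(q^{s_0}+q^{1-s_0})\|f\|^2+(q+1)\|\Pi f\|^2.$$
Hence
\begin{equation}\label{eq:large}
\|\Pi f\|^2\ge\delta/(q+1).
\end{equation}

\smallskip
\emph{Step 4: the projection is small.} Let $R'$ be the additive group of all $x\in R$ with $\mat1x01\in\Lambda(M_0)$. It has finite index in $R$. For $u\in\cE$, let $m_n(u)$ be the mean of $u(x_{n,t})$ over $t\in K_\infty/R'$. If $u$ has parameter $s'$, then
$$(q^{s'}+q^{1-s'})m_n(u)=m_{n-1}(u)+qm_{n+1}(u).$$
So $m_n(u)$ is a linear combination of $q^{-s'n}$ and $q^{(s'-1)n}$, and it tends to zero as $n\to\infty$. Since $\cE$ is finite-dimensional, there are numbers $\eta_n\to0$ with
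$$|m_n(g)|\le\eta_n\|g\|\qquad(g\in\cE\otimes V).$$

For $k\le L$, let $g=\Pi f_k/\|f_k\|$. By Lemma \ref{lem:proj}, \eqref{eq:unfold} and \eqref{eq:norms},
$$\|g\|^2=\frac{\langle f_k,g\rangle}{\|f_k\|}\le(\nu q^{-k})^{1/2}|m_{r-k}(g)|\le\eta_{r-k}\|g\|.$$
Thus $\|\Pi f\|\le\eta_r+\dots+\eta_{r-L}$. This contradicts \eqref{eq:large} for large $r$, and completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:Z}}
Let $c\ge2$ be a multiple of $N$, let $v\in V$ be a unit vector, and put
$$\beta=c^{-1}\langle S_\sigma(c)v,v\rangle,\qquad\nu=\frac{c}{2[\Gamma:\Gamma_0(c)]}.$$
This time we obtain the test function by interpolating on a triangulation. The idea of comparing a surface with a graph in this way is familiar from work of Brooks \cite{Brooks}.

\smallskip
\emph{Step 1: the test function.} Take the image of the Farey tessellation under $z\mapsto z/c$. It is preserved by $\Gamma_0(c)$, because conjugation by $\mat c001$ carries $\Gamma_0(c)$ into $\SL_2(\Z)$. The vertices adjacent to $\infty$ are the points $a/c$ with $a\in\Z$. Such a point lies in $\Gamma_0(c)\infty$ exactly when $(a,c)=1$. Put $\xi(\gamma\infty)=\sigma(\gamma)v$ for $\gamma\in\Gamma_0(c)$, and put $\xi=0$ at all other vertices.

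Map each ideal triangle conformally onto a Euclidean equilateral triangle, with vertices going to vertices, and pull back the barycentric coordinates. By uniqueness of the conformal map, these coordinates are compatible with all isometries, including reflections in the edges. Let $f$ be the interpolation of $\xi$ that is affine in these coordinates on each triangle. Then $f$ is locally Lipschitz and automorphic of level $c$, and $|f|\le1$.

\smallskip
\emph{Step 2: inner products.} For a triangle $D$ with vertex values $\xi_1,\xi_2,\xi_3$ in cyclic order, put
$$Q_D=\sum_{i=1}^3|\xi_i|^2,\qquad P_D=\sum_{i=1}^3\operatorname{Re}\langle\xi_i,\xi_{i+1}\rangle,$$
where $\xi_4=\xi_1$. The Dirichlet integral is conformally invariant, so computing it on the equilateral triangle gives
$$\int_D|\nabla f|^2\,d\mu=\frac{Q_D-P_D}{\sqrt3}.$$
The triangle $D$ has area $\pi$, and by symmetry each barycentric coordinate has mean $1/3$ on $D$. Hence the Cauchy--Schwarz inequality gives
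$$\int_D|f|^2\,d\mu\ge\frac\pi9|\xi_1+\xi_2+\xi_3|^2=\frac\pi9(Q_D+2P_D).$$

Call a triangle with a marked vertex a \emph{corner}. The group $\Gamma_0(c)/\{\pm1\}$ acts freely on corners. So, with our weights, an integral over $\Gamma_0(c)\backslash\cX$ equals $\frac16\sum\int_D$, where the sum runs over the orbits of corners.

There are $c$ orbits whose marked vertex is equivalent to $\infty$. They are represented by the corners at $\infty$ whose next vertex is $a/c$, for $0\le a<c$. At every other marked vertex $\xi$ vanishes. Since moving the mark to the next vertex permutes the orbits, it follows that
$$\tfrac13\sum Q_D=c,\qquad\tfrac13\sum P_D=\beta c.$$
As $Q_D+2P_D\ge0$, we obtain $\beta\ge-1/2$. We also obtain
\begin{equation}\label{eq:rayleigh}
\|\nabla f\|^2=\frac{\nu(1-\beta)}{\sqrt3},\qquad\|f\|^2\ge\frac{\pi\nu(1+2\beta)}9.
\end{equation}

\smallskip
\emph{Step 3: a large sum forces a large projection.} Suppose that $\beta>0.79$ for a sequence of pairs $(c,v)$ with $c\to\infty$. Then $\phi(c)>0.79c$. So $c$ is odd, and $[\Gamma:\Gamma_0(c)]\le c^2/\phi(c)\le2c$, whence $1/4\le\nu\le1/2$. By \eqref{eq:rayleigh},
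$$\|f\|\gg1,\qquad\|\nabla f\|^2\le0.135\|f\|^2.$$
Take $s_0=0.835>5/6$, so that $s_0(1-s_0)>0.137$. The spectral theorem gives
$$\|\nabla f\|^2\ge0.137\big(\|f\|^2-\|\Pi f\|^2\big).$$
Therefore $\|\Pi f\|\gg1$ along the sequence.

\smallskip
\emph{Step 4: the projection is small.} After passing to a subsequence, we may assume that the group
$$\Gamma'=\Gamma_0(c)\Lambda(M_0)\subset\Gamma_0(N)$$
does not depend on $c$. Let $\mathcal G$ be the space of square-integrable functions $g:\cX\to V$ with $g(\gamma z)=\sigma(\gamma)g(z)$ for all $\gamma\in\Gamma'$. By Lemma \ref{lem:proj}, the functions $\Pi f$ lie in one finite-dimensional subspace of $\mathcal G$. Since $\|\Pi f\|^2=\langle f,\Pi f\rangle$, we reach a contradiction if we show that $\langle f,g\rangle\to0$ for each fixed $g\in\mathcal G$. As $\|f\|\ll1$, we may assume that $g$ is continuous and compactly supported modulo $\Gamma'$.

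On the unscaled Farey tessellation, let $\psi$ be the barycentric coordinate of the vertex $\infty$, extended by zero to the other triangles. It is non-negative and has period $1$, and its integral over the strip $0\le\operatorname{Re}z<1$ is $\pi/3$. We have
$$f(z)=\sum_{\gamma\in\Gamma_0(c)/B}\psi(c\cdot\gamma^{-1}z)\,\sigma(\gamma)v,$$
so unfolding gives
$$\langle f,g\rangle=\nu\int_0^\infty\bigg(\int_0^1\psi(ct+iy)\,\langle v,g(t+iy/c)\rangle\,dt\bigg)\frac{dy}{y^2}.$$
The inner integral is at most $\|g\|_\infty\int_0^1\psi(t+iy)\,dt$ in absolute value. By dominated convergence, it is enough to show that it tends to zero for each fixed $y$.

To do so we average over short shifts, as in Venkatesh \cite{Venkatesh}. The function $g$ has period $1$, and $\psi(ct+iy)$ has period $1/c$ in $t$. So for every $J\ge1$ the inner integral is bounded by
\begin{equation}\label{eq:shift}
\int_0^1\bigg|\frac1J\sum_{j=1}^Jg\Big(t+\frac{j+iy}c\Big)\bigg|\,dt.
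\end{equation}
Write $n(x)=\mat1x01$, and define
$$G_J(h)=\frac1J\sum_{j=1}^Jg\big(hn(j/y)i\big),\qquad h\in\SL_2(\mathbb R).$$
Then \eqref{eq:shift} is the mean of $|G_J|$ over the closed horocycle at height $y/c$. By the equidistribution of long closed horocycles \cite{Sarnak}, as $c\to\infty$ it tends to the mean of $|G_J|$ on $\Gamma'\backslash\SL_2(\mathbb R)$.

By Moore's theorem \cite{Moore}, $n(1/y)$ acts ergodically on $\Lambda(M_0)\backslash\SL_2(\mathbb R)$, and $g$ has mean zero there by Lemma \ref{lem:proj}. The mean ergodic theorem now shows that the mean of $|G_J|$ tends to zero as $J\to\infty$. This completes the proof. \qed

\section{Applications}
Let $\Phi$ be a cuspidal homomorphism from $\Gamma_0(N)$ onto a non-trivial finite group $H$. Let $V$ be the orthogonal complement of the constants in the regular representation of $H$. Composing with $\Phi$ gives a multiplier $\sigma$ on $V$.

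For $h\in H$, let $v_h\in V$ be the projection of the indicator function of $h$, so that $|v_h|^2=1-1/\#H$. Then $\langle\sigma(\gamma)v_1,v_h\rangle$ equals $1-1/\#H$ if $\Phi(\gamma)=h$, and $-1/\#H$ otherwise. Summing over the numerators yields
\begin{equation}\label{eq:count}
\Big|\#\{a\in(R/F)^\times:\Phi(a/F)=h\}-\frac{\phi(F)}{\#H}\Big|
\le\Big(1-\frac1{\#H}\Big)\|S_\sigma(F)\|.
\end{equation}

\subsection{Proof of Theorem \ref{thm:dist}}
There is nothing to prove if $H$ is trivial. Otherwise we combine \eqref{eq:count} with Theorem \ref{thm:ff}, taking $\epsilon=1/\#H$. \qed

\subsection{Proof of Corollary \ref{cor:ff}}
Every triangular matrix in $\GL_2(\F_q[T])$ has finite order, so every homomorphism $\Gamma_0(N)\to\Z$ is cuspidal. Hence $\gamma\mapsto[\gamma\infty]$ reduces to a cuspidal homomorphism onto $\Z/\ell\Z$. If $\omega(F)\le q$, then
$$\phi(F)/|F|\ge(1-1/q)^q\ge1/4.$$
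The result now follows from Theorem \ref{thm:dist}. \qed

\subsection{Proof of Corollary \ref{cor:Z}}
The map $\gamma\mapsto[\gamma\infty]$ is a homomorphism from $\Gamma_0(N)$ onto $\Z$. It is cuspidal because the periods of a cusp form vanish on parabolic elements and on $\pm1$. By \eqref{eq:count} and Theorem \ref{thm:Z}, for large $c$ the number of $a$ with $[a/c]\not\equiv h\Mod\ell$ is at least
$$\Big(1-\frac1\ell\Big)\big(\phi(c)-0.79c\big).$$
The conductor satisfies $N\ge11$, so $c/\phi(c)\le\frac{11}{10}\cdot\frac p{p-1}$. Since $0.79\cdot\frac{11}{10}<\frac78$, we have $\phi(c)-0.79c\ge\phi(c)/8$ for large $p$. \qed

\end{document}
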